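\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kst}{{\K^{*}}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\quot}{/\!\!/}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\Olb}{\overline{O_{\lambda}}}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\phi}{\varphi}
\newcommand{\ps}{\par\smallskip}

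\title{Small $G$-varieties and the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraft, Regeta and Zimmermann described the affine varieties $X$ on which a semisimple group $G$ acts with only fixed points and highest weight orbits. Such an $X$ can be rebuilt from the fixed points of a maximal unipotent subgroup, and it is a vector bundle over $X\quot G$ when it is smooth. We give short elementary proofs. The first result follows from the density of the big cell in $G$, and the second from a count of tangent vectors at a fixed point.

We also reprove their application to actions of $\SL_n$ and $\Sp_{2n}$ in low dimension, without the classification of maximal or of observable subgroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}
We work over an algebraically closed field $\K$ of characteristic zero. Let $G$ be a connected semisimple group, $B=TU$ a Borel subgroup, and $U^-$ the maximal unipotent subgroup opposite to $U$. For a dominant weight $\mu\neq0$ of $G$, let $V_\mu$ be the simple module with highest weight vector $v_\mu$, let $O_\mu:=Gv_\mu$, and let $P_\mu$ be the stabilizer of the line $\K v_\mu$.

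An orbit $O$ in an affine $G$-variety is {\it minimal} if it is isomorphic to some $O_\mu$, or equivalently if $\Ob\setminus O$ is one point (Lemma~\ref{minimal.lem}). Its {\it type} is the indivisible dominant weight $\lambda$ of $G$ with $\mu=d\lambda$, and its {\it canonical $\Kst$-action} lets $t$ act as the scalar $t^d$. An affine $G$-variety is {\it small} if it is a union of minimal orbits and fixed points.

The purpose of this paper is to give simple proofs of the following results of \name{Kraft}, \name{Regeta} and \name{Zimmermann} \cite{KRZ}. They are numbered as in the arXiv version of that paper. In all of them the actions are understood to be nontrivial, since otherwise there is no type.

\begin{thm}\label{simple.thm}
If a simple group $G$ has a smooth irreducible small $G$-variety $X$, then $G$ is isomorphic to $\SL_n$ or $\Sp_{2n}$, and $X\to X\quot G$ is a $G$-vector bundle. The fiber is $\K^n$ or $(\K^n)^\vee$ for $\SL_n$, and $\K^{2n}$ for $\Sp_{2n}$. Thus the fibers are closures of minimal orbits.
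\end{thm}

\begin{thm}\label{lowdim.thm}
Let $X$ be an irreducible affine $G$-variety, and suppose that
\begin{enumerate}
\item $G=\SL_n$, $n\geq5$ and $\dim X<2n-2$, or
\item $G=\Sp_{2n}$, $n\geq3$ and $\dim X<4n-4$.
\end{enumerate}
Then $X$ is small. If $X$ is smooth, it is therefore a vector bundle as in Theorem~\ref{simple.thm}.
\end{thm}

The central result is the structure theorem, valid for every semisimple $G$. An action is {\it fix-pointed} if its only closed orbits are fixed points. For an affine $\Kst$-variety $Y$ we write $\Olb\times^{\Kst}Y$ for the algebraic quotient of $\Olb\times Y$ by the action $t(v,y)=(t^{-1}v,ty)$.

\begin{thm}\label{structure.thm}
An irreducible small $G$-variety $X$ has the following properties.
\begin{enumerate}
\item The action of $G$ is fix-pointed, and $X^G\simto X\quot G$.
\item The minimal orbits of $X$ share one type $\lambda$, called the type of $X$.
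\item The natural map $X^U\to X\quot U^-$ is an isomorphism, and $X$ is normal exactly when $X^U$ is.
\item The canonical actions on the minimal orbits extend to a unique $\Kst$-action on $X$, and it commutes with $G$. It is fix-pointed on $X^U$, and $X^U\quot\Kst\simto X\quot G$.
\item The rule $[gv_\lambda,y]\mapsto gy$ defines a $G$-isomorphism $\Phi\colon\Olb\times^{\Kst}X^U\simto X$.
\item The stabilizer of the subset $X^U$ is $P_\lambda$. The map $\Psi\colon G\times^{P_\lambda}X^U\to X$, $[g,y]\mapsto gy$, is proper, surjective and birational, and $\Psi^*$ is an isomorphism on global regular functions.
\end{enumerate}
\end{thm}

Call a $\Kst$-variety {\it positively fix-pointed} if $\lim_{t\to0}ty$ exists for each of its points $y$.

\begin{cor}\label{equivalence.cor}
For $\lambda$ indivisible, $X\mapsto X^U$ is an equivalence from irreducible small $G$-varieties of type $\lambda$ to irreducible positively fix-pointed affine $\Kst$-varieties, with inverse $Y\mapsto\Olb\times^{\Kst}Y$.
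\end{cor}

Theorem~\ref{simple.thm} rests on the next statement. It is slightly stronger than its counterpart in \cite{KRZ}, where (v)$\Rightarrow$(i) is stated for normal $X$.

\begin{thm}\label{smooth.thm}
For an irreducible small $G$-variety $X$ of type $\lambda$, consider these conditions.
\begin{enumerate}
\item[(i)] $\pi\colon X\to X\quot G$ is a $G$-vector bundle with fiber $V_\lambda$.
\item[(ii)] $V_\lambda=\Olb$, the $\Kst$-action on $X^U$ is faithful, and $X^U\to X^U\quot\Kst$ is a line bundle.
\item[(iii)] $V_\lambda=\Olb$, and $X^U\setminus X^G\to X^U\quot\Kst$ is a principal $\Kst$-bundle.
\item[(iv)] The minimal orbits have smooth and pairwise disjoint closures.
\item[(v)] $\pi$ is a smooth morphism.
\end{enumerate}
Conditions {\rm(i)}, {\rm(ii)} and {\rm(v)} are equivalent and imply {\rm(iii)} and {\rm(iv)}. For normal $X$ all five are equivalent. Finally, $X$ is smooth exactly when {\rm(i)} holds and $X\quot G$ is smooth.
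\end{thm}

In \cite{KRZ}, Theorem~\ref{structure.thm} is deduced from a study of coverings and normalizations of minimal orbits and from a structure theory of graded $G$-algebras. That proof uses the description of $\OOO(\Olb)$ by \name{Vinberg} and \name{Popov}, the finiteness theorem of \name{Hadziev} and the normality criterion of \name{Vust}. The smooth case relies on \name{Luna}'s slice theorem and a theorem of \name{Bass} and \name{Haboush}, and Theorem~\ref{lowdim.thm} on classification results of \name{Dynkin} and \name{Sukhanov}.

None of these is needed here. We embed $X$ in a $G$-module $W$ and observe that the linear projection $W\to W^U$ retracts $X$ onto $X^U$. Composing with this retraction produces the regular functions required in (3), (5) and (6) all at once (Lemma~\ref{key.lem}). The smooth case then comes down to a single inequality (Lemma~\ref{tangent.lem}). Theorem~\ref{structure.thm} and its corollary are proved in Section~\ref{structure.subsec}, Theorems~\ref{smooth.thm} and~\ref{simple.thm} in Section~\ref{smooth.subsec}. Section~\ref{comp.sec} serves only for Theorem~\ref{lowdim.thm}. We neither use nor reprove the full table of invariants in \cite[Theorem~1.6]{KRZ}.

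\ps
Small varieties are horospherical, that is, $X=GX^U$. The description of such varieties by their $U$-invariants goes back to \name{Vinberg} and \name{Popov} \cite{VP,Po}; see also \cite{Kn,Ti}. The statement of Lemma~\ref{key.lem} belongs to that theory. Our projection is the map to coinvariants used by \name{Alexeev} and \name{Brion} \cite[\S1.3]{AB}, and restriction to the big cell is the familiar device from the Borel--Weil theorem. Our point is that these two ingredients suffice. We follow \cite{KRZ} in using $U$-fixed points for Lemma~\ref{minimal.lem}, in showing that $\Psi$ is proper and birational, and in the ideas for (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(ii).

\section{Minimal \texorpdfstring{$G$}{G}-orbits}
This section fixes coordinates in which minimal orbits can be written down explicitly.

\subsection{Notation}
Varieties are reduced, and $\mu^\vee$ is the highest weight of the dual module $V_\mu^\vee$. Three textbook facts will be used repeatedly.
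\begin{enumerate}
\item[(A)] The big cell $U^-B$ is dense in $G$. Every rational $G$-module is generated by its $U^-$-invariants.
\item[(B)] Let $W=\bigoplus_iV_{\mu_i}$, and let $p\colon W\to W^U$ keep the highest weight component in each summand. Then $p(uw)=p(w)$ for $u\in U^-$.
\item[(C)] Let $P\subset G$ be parabolic and $Y$ a closed $P$-stable subset of a $G$-variety $X$. Then $[g,y]\mapsto(gP,gy)$ is a closed immersion $G\times^PY\to G/P\times X$. Hence $G\times^PY\to X$ is proper and $GY$ is closed.
\end{enumerate}
For instance, $\Olb=O_\lambda\cup\{0\}$ by (C), and this cone has dimension $\dim G/P_\lambda+1$.

We have $O_\mu^U=\Kst v_\mu$, and $T$ acts on this curve with kernel $\ker\mu$. So a minimal orbit $O\simeq O_\mu$ determines $\mu$, and its type $\lambda$ is well defined. The canonical action is intrinsic as well: since $O=GO^U$, it is the only $\Kst$-action commuting with $G$ for which $\lambda(\tau)$ acts on $O^U$ like $\tau$, for all $\tau\in T$.

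\subsection{Coordinates}\label{coord.subsec}
Let $\lambda\neq0$ be an indivisible dominant weight. We regard it also as the character of $P_\lambda$ on $\K v_\lambda$, and we realize $V_{k\lambda}$ as the submodule of $S^kV_\lambda$ generated by $v_\lambda^k$. Given integers $k_1,\dots,k_m\geq0$, put
\[
W:=V_{k_1\lambda}\oplus\dots\oplus V_{k_m\lambda},\qquad t*w:=(t^{k_1}w_1,\dots,t^{k_m}w_m)\quad(t\in\K).
\]
This action of the monoid $(\K,\cdot)$ commutes with $G$, and $w\mapsto0*w$ is the projection onto $W^G=W^{\Kst}$. Let $y_1,\dots,y_m$ be the coordinates of $y\in W^U$ in the basis $(v_\lambda^{k_i})$, and define the morphism
\[
\phi\colon\Olb\times W^U\to W,\qquad\phi(v,y):=(y_1v^{k_1},\dots,y_mv^{k_m}).
\]
For $g\in G$, $q\in P_\lambda$ and $y\in W^U$ we read off
\begin{equation}\label{phi.eq}
gy=\phi(gv_\lambda,y),\qquad\phi(tv,y)=\phi(v,t*y),\qquad qy=\lambda(q)*y.
\end{equation}

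\begin{lem}\label{orbit.lem}
Let $y\in W^U\setminus W^G$.
\begin{enumerate}
\item We have $gy\in W^U$ if and only if $g\in P_\lambda$.
\item The orbit $Gy$ is minimal of type $\lambda$, and $*$ is its canonical action.
\item Its closure is $Gy\cup\{0*y\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Some $y_i$ with $k_i>0$ is nonzero, and $(gv_\lambda)^{k_i}\in\K v_\lambda^{k_i}$ forces $gv_\lambda\in\K v_\lambda$. The converse is contained in \eqref{phi.eq}.
\ps
(2) Put $d:=\gcd\{k_i\mid y_i\neq0\}$. By part (1) and \eqref{phi.eq}, $G_y=\{q\in P_\lambda\mid\lambda(q)^d=1\}$. This is the stabilizer of $v_\lambda^d$, so $Gy\simeq O_{d\lambda}$. The last formula in \eqref{phi.eq} shows that $*$ is the canonical action.
\ps
(3) The image $\K*y$ of a nonconstant polynomial map is closed, and it is $P_\lambda$-stable. By (C), the irreducible set $G(\K*y)=Gy\cup\{0*y\}$ is closed.
\end{proof}

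\subsection{The two definitions}
The next lemma shows that our results apply with either definition of a minimal orbit. Otherwise it is needed only in Section~\ref{comp.sec}.

\begin{lem}\label{minimal.lem}
An orbit $O$ in an affine $G$-variety is isomorphic to some $O_\mu$ if and only if $\Ob\setminus O$ is one point.
\end{lem}
\begin{proof}
It suffices to find, under either hypothesis, a point $y\in O^U$ with $\dim Ty=1$. Indeed, embed $\Ob$ in a module $\bigoplus V_{\mu_i}$ and drop the summands in which $y$ has component zero. Then the $\mu_i$ span a line, so we are in the setting of Section~\ref{coord.subsec}, and Lemma~\ref{orbit.lem} gives both properties.

For $O\simeq O_\mu$ take $y=v_\mu$. Now let $\Ob=O\cup\{x_0\}$ with $x_0\notin O$. Choose an irreducible closed $U$-stable subset $C\ni x_0$ of $\Ob$ of least positive dimension. The ideal of $x_0$ in $\OOO(C)$ contains a $U$-invariant $f\neq0$. The components of its zero set are $U$-stable of codimension one, so $C$ is a curve. Then $f$ has finite fibers, and $U$ acts trivially on $C$. Thus there is a point $y\in O^U$.

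Choose a $G$-morphism $\eta\colon\Ob\to V_\mu$ with $\mu\neq0$ and $\eta(y)\neq0$. Then $\eta(O)=O_\mu$ and $\eta^{-1}(0)=\{x_0\}$. Hence $\dim O=\dim O_\mu$, the fibers of $\eta$ are finite, and $\dim Ty=\dim T\eta(y)=1$.
\end{proof}

\section{Small \texorpdfstring{$G$}{G}-varieties}
We first prove the lemma on which the structure theorem rests. It does not involve smallness.

\subsection{The big cell}
\begin{lem}\label{key.lem}
Let $W$ be any finite-dimensional $G$-module, $Y\subset W^U$ a closed $T$-stable subset, and $X:=GY$, which is closed by {\rm(C)}.
\begin{enumerate}
\item We have $p(X)=Y=X^U$, and restriction is an isomorphism $\OOO(X)^{U^-}\simto\OOO(Y)$.
\item Let $F\in\OOO(G\times Y)$ satisfy $F(gb,y)=F(g,by)$ for all $b\in B$. Then there is a unique $f\in\OOO(X)$ with $F(g,y)=f(gy)$. In short, $\OOO(X)=\OOO(G\times Y)^B$.
\end{enumerate}
\end{lem}
\begin{proof}
For $g=ub\in U^-B$ and $y\in Y$ we have $p(gy)=by\in Y$, by (B).
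\ps
(1) By density, $p(X)\subset Y$. As $p$ is the identity on $W^U$, we get $p(X)=Y=X^U$. A $U^-$-invariant $f\in\OOO(X)$ agrees with $f\circ p$ on the dense set $U^-Y$, hence on $X$. So $p^*$ is inverse to the restriction map.
\ps
(2) The functions $F$ form a rational $G$-module under left translation, and those coming from $\OOO(X)$ form a submodule. By (A) we may therefore assume that $F$ is $U^-$-invariant. Put $f(x):=F(1,p(x))$. For $g=ub$ we find
\[
F(g,y)=F(b,y)=F(1,by)=f(gy),
\]
and by density this holds for all $g$. Uniqueness is clear from $X=GY$.
\end{proof}

\subsection{The structure theorem}\label{structure.subsec}
\begin{proof}[Proof of Theorem~\ref{structure.thm}]
Put $Y:=X^U$. Every orbit meets $Y$, so $X=GY$. Embed $X$ as a closed $G$-stable subset of $W=\bigoplus V_{\mu_i}$, with nonzero projection to each summand. Then no coordinate of $W^U$ vanishes identically on $Y$. Since $Y=p(X)$ is irreducible, some $y\in Y$ has all its coordinates nonzero. Its orbit is minimal, so $\dim Ty=1$. Thus the $\mu_i$ span a line, and $\mu_i=k_i\lambda$ for an indivisible $\lambda$. We are now in the setting of Section~\ref{coord.subsec}.
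\ps
(2) This is Lemma~\ref{orbit.lem}(2).
\ps
(1) and (4) By \eqref{phi.eq}, the closed $T$-stable set $Y$ is stable under $t*$ for $t\neq0$, hence for all $t\in\K$. The same then holds for $X=GY$. This action is canonical on the minimal orbits, and it is unique because their union is dense.

The map $\pi(x):=0*x$ is a retraction of $X$ onto $X^G=Y^{\Kst}$, invariant under $G$ and $\Kst$. We have $\pi(x)\in\overline{Gx}$ for $x\in X$, and $\pi(y)\in\overline{\Kst*y}$ for $y\in Y$. So both actions are fix-pointed, and in both cases the invariant functions are those with $f=f\circ\pi$. This identifies $X\quot G$ and $Y\quot\Kst$ with $X^G$.
\ps
(3) Lemma~\ref{key.lem} gives $\OOO(Y)\simeq\OOO(X)^{U^-}$ and $\OOO(X)\simeq\OOO(G\times Y)^B$. Since invariant rings of normal domains are normal, $X$ is normal if and only if $Y$ is.
\ps
(5) By \eqref{phi.eq}, $\phi$ maps $O_\lambda\times Y$, and hence also $\Olb\times Y$, onto $X$, and it induces $\Phi$. So $\Phi^*$ is injective. Given $h\in\OOO(\Olb\times Y)^{\Kst}$, apply Lemma~\ref{key.lem}(2) to $F(g,y):=h(gv_\lambda,y)$. We obtain $f\in\OOO(X)$ with $h=f\circ\phi$ on $O_\lambda\times Y$, hence everywhere. So $\Phi^*$ is surjective.
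\ps
(6) Lemma~\ref{orbit.lem}(1) and \eqref{phi.eq} show that $P_\lambda$ is the stabilizer of $Y$ and that the surjective map $\Psi$ is injective over $X\setminus X^G$. In characteristic zero it is therefore birational. It is proper by (C), and $\Psi^*$ is bijective by Lemma~\ref{key.lem}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equivalence.cor}]
A $G$-morphism $X\to X'$ restricts to a $T$-morphism $X^U\to X'^U$, which is $\Kst$-equivariant by \eqref{phi.eq}. Conversely, each $\Kst$-morphism $X^U\to X'^U$ extends uniquely, by Theorem~\ref{structure.thm}(5). A positively fix-pointed affine $Y$ has a closed embedding in a $\Kst$-module with weights $k_i\geq0$, which we identify with the space $W^U$ of Section~\ref{coord.subsec}. By Lemmas~\ref{orbit.lem} and~\ref{key.lem}(1), $X:=GY$ is small of type $\lambda$ and $X^U=Y$.
\end{proof}

\subsection{Smoothness}\label{smooth.subsec}
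We keep the notation $Y=X^U\subset X\subset W$ and put $Z:=X^G$. The action $*$ grades the domain $A:=\OOO(Y)=A_0\oplus A_+$, with $A_0=\OOO(Z)$.

Fix $z\in Z$, with maximal ideal $\mm\subset A_0$, and let $\ell_1,\dots,\ell_e$ be the nonzero weights of $\Kst$ on $T_zY$, counted with multiplicity. The part of positive degree of the cotangent space is $A_+/(\mm A_++A_+^2)$. By \name{Nakayama}'s lemma, after shrinking $Z$ around $z$, homogeneous elements of degrees $\ell_1,\dots,\ell_e$ generate the $A_0$-module $A_+/A_+^2$. They then generate the $A_0$-algebra $A$. As $Y\neq Z$, it follows that
\begin{equation}\label{e.eq}
1\leq\dim Y-\dim Z\leq e.
\end{equation}
If $e=1$, the graded domain $A=A_0[a]$ is a polynomial ring, so $Y\simeq\K\times Z$ over a neighborhood of $z$, with weight $\ell_1$ on $\K$. Conversely, if $Y\to Z$ is a line bundle, then $e=1$, because vectors of nonzero weight are tangent to the fiber. Thus condition (ii) of Theorem~\ref{smooth.thm} says that
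\begin{equation}\label{local.eq}
V_\lambda=\Olb,\qquad e=1,\qquad\ell_1=1
\end{equation}
for every $z\in Z$.

\begin{lem}\label{tangent.lem}
Let $N$ be the sum of the nontrivial simple $G$-submodules of $T_zX$. If $\dim N\leq\dim X-\dim Z$, then \eqref{local.eq} holds at $z$.
\end{lem}
\begin{proof}
Since $T_zY\subset(T_zX)^U$, the module $N$ contains $V_{\ell_1\lambda}\oplus\dots\oplus V_{\ell_e\lambda}$. Using \eqref{e.eq} and the birationality of $\Psi$, we get
\[
\sum_{j=1}^e(\dim V_{\ell_j\lambda}-1)\leq\dim N-e\leq\dim X-\dim Y=\dim O_\lambda-1\leq\dim V_\lambda-1.
\]
By \name{Weyl}'s dimension formula, $\dim V_{\ell\lambda}>\dim V_\lambda>1$ for $\ell>1$. So $e=1$, $\ell_1=1$ and $\dim O_\lambda=\dim V_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth.thm}]
(ii)$\Rightarrow$(i): Locally over $Z$ we have $Y=\K\times Z$ with weight one. Hence $X=V_\lambda\times^{\Kst}(\K\times Z)\simeq V_\lambda\times Z$, via $[v,s,z]\mapsto(sv,z)$. The transition functions are those of the line bundle $Y$. This local description also gives (iii) and (iv), and (i)$\Rightarrow$(v) is clear.
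\ps
(v)$\Rightarrow$(ii): The module $N$ lies in the kernel of $d_z\pi$, which has dimension $\dim X-\dim Z$. So Lemma~\ref{tangent.lem} applies at every $z$.
\ps
If $X$ is smooth, the lemma applies as well, because $N\cap T_zZ=0$. Then $X$ is locally $V_\lambda\times Z$, and so $Z$ is smooth. This proves the last assertion, the converse being clear.
\ps
(iii) or (iv) $\Rightarrow$ (ii), for normal $X$: In case (iv), the smooth case just treated shows that each minimal orbit has closure isomorphic to $V_\lambda=\Olb$. By disjointness, each fiber of $\pi$ contains at most one minimal orbit. So in both cases $V_\lambda=\Olb$, and each nonempty fiber of $Y\setminus Z\to Z$ is one free $\Kst$-orbit.

Let $z\in Z$. Since $\dim Y>\dim Z$, there is a point $y\in Y\setminus Z$ over $z$. The degrees $k_i$ of the coordinates not vanishing at $y$ have greatest common divisor one, so some Laurent monomial $a$ in these coordinates has degree one. Let $Y'\subset Y$ be the open set where none of them vanishes, and put $S:=\{a=1\}\subset Y'$. Then $Y'\simeq\Kst\times S$, so $S$ is irreducible. The map $\pi\colon S\to Z$ is injective and dominant, and its image contains $z$.

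By \name{Zariski}'s Main Theorem, an injective dominant morphism from an irreducible variety to a normal one is an open immersion in characteristic zero. Both $Y$ and $Z=Y\quot\Kst$ are normal. So $S$ is identified with an open neighborhood of $z$, and the bijection $\K\times S\to Y\cap\pi^{-1}(\pi(S))$, $(t,s)\mapsto t*s$, is an isomorphism. This gives (ii).
\end{proof}

It remains to recover the classical list of simple groups that are transitive on the nonzero vectors of a module.

\begin{proof}[Proof of Theorem~\ref{simple.thm}]
By Theorem~\ref{smooth.thm}, $X\to X\quot G$ is a $G$-vector bundle with fiber $V_\lambda=\Olb$. Hence $V_\lambda=(\Lie G)v_\lambda$, and the lowest weight $-\lambda^\vee$ differs from $\lambda$ by a root. So $\lambda+\lambda^\vee$ is a dominant root which is not a fundamental weight.

The dominant roots are the highest root and the highest short root. They are fundamental weights, except for $\omega_1+\omega_n$ in type $\mathsf A_n$, $n\geq1$, and $2\omega_1$ in type $\mathsf C_n$, $n\geq2$ \cite[Planches I--IX]{Bo}. Therefore $V_\lambda$ is the standard module of a special linear or symplectic group, or its dual. These simply connected groups act faithfully on $V_\lambda$, so $G$ is one of them.
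\end{proof}

\section{Computations}\label{comp.sec}
In this section $G$ is simple of rank at least two. Following \cite{KRZ}, let $d_G$ be the least dimension of a nontrivial non-minimal orbit in an affine $G$-variety, and $r_G$ the least codimension of a proper reductive subgroup. We add the invariant
\[
s_G:=2+\min\{\dim G/P\mid P\text{ a proper parabolic subgroup which is not maximal}\}.
\]
We will use \name{Matsushima}'s criterion: $G/H$ is affine if and only if $H$ is reductive \cite{Ri}.

\subsection{The invariant \texorpdfstring{$d_G$}{dG}}
The following inequality is usually derived from the local structure theorem, see \cite{Ti}. A count of functions is enough.

\begin{lem}\label{growth.lem}
Let $X$ be an irreducible affine $G$-variety, and let $f_1,\dots,f_r\in\OOO(X)$ be highest weight vectors with linearly independent weights $\mu_1,\dots,\mu_r$. Then $\dim X\geq r+D$, where $D:=\dim G/P_{\mu_1+\dots+\mu_r}$.
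\end{lem}
\begin{proof}
Let $M\subset\OOO(X)$ be a finite-dimensional submodule containing $1$ and the $f_i$. The span $M^{2rk}$ of all products of $2rk$ elements of $M$ has dimension at most a constant times $k^{\dim X}$. It contains the highest weight vectors $\prod f_i^{a_i}$ with $k<a_i\leq2k$. They generate $k^r$ non-isomorphic simple modules. By \name{Weyl}'s formula each has dimension at least $ck^D$, with $c>0$ independent of $k$.
\end{proof}

The multiplicity-freeness in the next proof is known from the work of \name{Panyushev} on homogeneous spaces of rank one \cite{Pa}. We obtain it from a Wronskian.

\begin{prop}\label{dG.prop}
We have $d_G=\min(r_G,s_G)$.
\end{prop}
\begin{proof}
Let $O$ be a non-closed orbit of dimension $<s_G$ in an affine $G$-variety. We claim that $O$ is minimal. By Lemma~\ref{growth.lem}, all highest weights of $\OOO(\Ob)$ are multiples of one indivisible dominant weight $\lambda$.

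Let $f,h\in\OOO(\Ob)$ be highest weight vectors of the same weight $\mu$. Let $E_\alpha,F_\alpha$, for $\alpha$ simple, be Chevalley generators of $\Lie G$, acting as derivations. The function
\[
f\,F_\alpha(h)-h\,F_\alpha(f)
\]
is killed by every $E_\beta$ and has weight $2\mu-\alpha$. This is not a multiple of $\lambda$, since neither $\alpha$ nor $-\alpha$ is dominant. So the function is zero. Thus $h/f$ is killed by all $E_\alpha$ and $F_\alpha$, and is constant.

The ideal $I$ of $\Ob\setminus O$ is nonzero and proper, and $\OOO(\Ob)^G=\K$. So $I$ contains a highest weight vector $f$ of weight $a\lambda$ with $a>0$. If $h$ is a highest weight vector of weight $b\lambda$ with $b>0$, then $h^a\in\K f^b$ by the above, whence $h\in I$. So $I$ has codimension one, and $O$ is minimal by Lemma~\ref{minimal.lem}.

A nontrivial closed orbit has dimension at least $r_G$, and so $d_G\geq\min(r_G,s_G)$. Conversely, an affine orbit is never minimal, by Lemma~\ref{minimal.lem}. If $\mu,\nu$ are positive multiples of two different fundamental weights, then the orbit of $(v_\mu,v_\nu)\in V_\mu\oplus V_\nu$ has dimension $2+\dim G/P_{\mu+\nu}$. It is not minimal, because its $U$-fixed points form a surface.
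\end{proof}

\begin{exa}\label{sG.exa}
To find $s_G$, delete two nodes of the Dynkin diagram so as to keep as many positive roots as possible. A subdiagram with $j$ nodes has at most $\binom{j+1}2$ positive roots in type $\mathsf A$ and at most $j^2$ in type $\mathsf C$, and these bounds are attained. Hence
\[
s_{\SL_n}=2+\tbinom n2-\tbinom{n-2}2=2n-1,\qquad s_{\Sp_{2n}}=2+n^2-(n-2)^2=4n-2.
\]
For $\mathsf E_6,\mathsf E_7,\mathsf E_8$ one keeps $\mathsf D_4,\mathsf D_5,\mathsf E_6$ and gets $s_G=26,45,86$. These are the values of $d_G$ found case by case in \cite{KRZ}.
\end{exa}

\subsection{The types \texorpdfstring{$\mathsf A$ and $\mathsf C$}{A and C}}
\begin{proof}[Proof of Theorem~\ref{lowdim.thm}]
An affine $G$-variety of dimension $<d_G$ is small. By Proposition~\ref{dG.prop} and Example~\ref{sG.exa}, it suffices to show that a proper connected reductive subgroup $H\subset G$ has codimension at least $2n-2$ in case (1), and at least $4n-4$ in case (2).
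\ps
(1) Since $H$ is reductive, $V_\mu^H\neq0$ if and only if $(V_\mu^\vee)^H\neq0$. So the set of highest weights of the domain $\OOO(G/H)$ is stable under duality, as well as under addition. It thus contains a weight $\nu=\nu^\vee\neq0$, and $\codim H\geq1+\dim G/P_\nu$ by Lemma~\ref{growth.lem}. If $P_\nu$ is not maximal, this is at least $s_G-1=2n-2$. Otherwise $n=2k$ with $k\geq3$, and $G/P_\nu$ is the Grassmannian of $k$-planes. Then $1+k^2\geq4k-2=2n-2$.
\ps
(2) Let $V=\K^{2n}$, with symplectic form $\langle\ ,\ \rangle$, and suppose first that $V$ has a proper simple $H$-submodule $V_1$. If $H$ preserves a nondegenerate subspace of dimension $2k$ with $0<k<n$, then $\codim H\geq4k(n-k)\geq4n-4$. If not, $V_1$ is isotropic. For an $H$-stable complement $V_2\simeq V_1^\vee$ of $V_1^\perp$, the space $V_1\oplus V_2$ is nondegenerate, hence equal to $V$. So $H$ embeds in $\GL(V_1)=\GL_n$, and $\codim H\geq n^2+n>4n-4$.

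Now let $V$ be a simple $H$-module, with highest weight vector $v$ for a Borel subgroup $B_H$. Identify $\gg=\Lie G$ with $S^2V$, so that $[x^2,y^2]$ is a nonzero constant times $\langle x,y\rangle xy$, and put $\hh:=\Lie H$. A classical argument shows that $\hh\cap vV=0$. Otherwise the nonzero $B_H$-stable space $\{w\mid vw\in\hh\}$ contains $v$. Then $x^2\in\hh$ for all $x\in Hv$. Taking brackets gives $xy\in\hh$ on a dense subset of $Hv\times Hv$, hence on all of it. Since $Hv$ spans $V$, we get $\hh=\gg$, a contradiction.

Grade $V$, $\gg$ and $\hh$ by a strictly dominant one-parameter subgroup of $H$. The top and bottom degrees of $V$ are opposite, and each occurs once. So $vV$ has a subspace of dimension $2n-1$ inside $\gg_{>0}$, and $\hh_{>0}$ has codimension at least $2n-1$ in $\gg_{>0}$. The opposite Borel subgroup gives the same bound in negative degrees. Hence $\codim H\geq4n-2$.
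\end{proof}

\end{document}
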